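\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\CA{{\mathcal{A}}}
\def\GS{{\mathfrak{S}}}
\def\Gn{{\mathfrak{n}}}
\def\Gsl{{\mathfrak{sl}}}
\def\BQ{{\mathbf{Q}}}
\def\BZ{{\mathbf{Z}}}
\def\eps{\varepsilon}
\def\iso{\xrightarrow{\sim}}
\def\opp{{\mathrm{opp}}}
\def\sgn{{\mathrm{sgn}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Kos}{Kos}

\title{Koszul complexes and the inverse of Rickard's complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chuang and Rouquier that Rickard's
complex induces self-equivalences of the homotopy and derived categories of an
$\Gsl_2$-categorification. We write down an inverse and verify it by filtering
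one triple complex in two ways. Minimal categorifications are not used, and the
homotopy category needs no separate treatment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper gives a new proof of the main theorem of Chuang and Rouquier
\cite[Theorem 6.4]{CR}: for any $\Gsl_2$-categorification on an abelian category
$\CA$, Rickard's complex $\Theta$ induces self-equivalences of $K^b(\CA)$ and
$D^b(\CA)$ that lift the simple reflection. It is from this theorem that they
deduce Brou\'e's conjecture for symmetric groups. We start from their axioms and
assume none of their results.

\smallskip
The proof lifts a computation in a locally finite $\Gsl_2$-module. Let
$s=\exp(-f)\exp(e)\exp(-f)$ be the reflection, and put
$$\kappa=\exp(e)\exp(-f),\qquad \kappa^{-1}=\exp(f)\exp(-e).$$
Since $\kappa=\exp(f)s$, the operator $\kappa$ takes weight $\mu$ to weights
$\le-\mu$, while $\kappa^{-1}$ takes weight $\nu$ to weights $\ge-\nu$. So, in the
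product $\kappa^{-1}\kappa=1$, the only route from weight $\mu$ back to weight
$\mu$ passes through $-\mu$. The extreme components of $\kappa$ and $\kappa^{-1}$
are therefore inverse to each other. The first of them is the class of $\Theta$.

\smallskip
The components of $\kappa$ lift to complexes of functors $K_m$, and those of
$\kappa^{-1}$ lift to the same complexes formed in $\CA^\opp$. The identity
$\exp(-e)\exp(e)=1$ lifts to the exactness of the classical Koszul complex. The
triangularity of $\kappa$ lifts to the contractibility of $K_m$ in the relevant
range, where $K_m$ is free over an exterior algebra having the differential as
one of its generators. These two facts give homotopy equivalences
$\Theta'\Theta\simeq\Id\simeq\Theta\Theta'$ of complexes of functors, for an
explicit $\Theta'$.

\medskip
The article is organized as follows. In \S\ref{secnil} we recall nil affine Hecke
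algebras and attach a Koszul complex to their modules. Part \S\ref{secrem}
collects elementary facts on filtered complexes and on $\Gsl_2$. Part
\S\ref{seccat} proves that a certain family of maps out of $E^{(a)}F^{(b)}$ has no
common kernel (Proposition \ref{kernelab}). In \S\ref{secrefl} we deduce the
contractibility of $K_m$ by comparing lengths, and then the main result,
Theorem \ref{main}.

\smallskip
The original proof constructs minimal categorifications and functors from them to
$\CA$, computes the homology of $\Theta$ in the minimal case, and obtains the
derived equivalence by a generation argument. To reach $K^b(\CA)$, it builds
further categorifications on endomorphism algebras. Rouquier \cite{Rou} extends
the theorem to additive $2$-representations and Vera \cite{Ve} to the $2$-category
itself. Both reduce to simple $2$-representations, where the homology of $\Theta$
has to be known. Cautis, Kamnitzer and Licata \cite{CKL} prove a graded
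triangulated version. They take the commutation isomorphism between $EF$ and $FE$
as an axiom and compute $\Theta$ on a spanning class. The proof below needs no
model categorification, no spanning class and no computation of the homology of
$\Theta$.

\smallskip
Several ingredients have earlier sources. The passage to nil affine Hecke algebras
is that of \cite{Rou,BK}. The arguments for Lemmas \ref{weights}--\ref{highest}
are adapted from \cite[Propositions 5.5 and 5.20, Lemma 5.11]{CR}. Lemma
\ref{orders} and Proposition \ref{kernel11} are weak forms of
\cite[Proposition 5.20 and Theorem 5.27]{CR}, for which we give direct proofs.
Decompositions of $E^{(a)}F^{(b)}$ like the one in \S\ref{shifted} are in
\cite[Lemma 4.14]{Rou} and \cite{KLMS}. The $K_m$ are the shifted Rickard
complexes, whose contractibility is known in graded settings
(cf.\ \cite[\S4]{Ca} and \cite[Proposition 2.31]{HRW}); complexes of the same
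shape lift vertex operators in \cite{CS}. A Koszul complex also occurs in
\cite[Theorem 6.6]{CR}, in a different role. To our knowledge, the deduction of
invertibility in \S\ref{inverse} is new.

\section{Notations}
We work over a field $k$, and categories and functors are $k$-linear. Functors are
composed by juxtaposition. A morphism of functors and its value on an object are
denoted by the same letter.

Direct sums and complexes of functors may be infinite, but only finitely many of
their terms are non-zero on any given object. Complexes of functors are composed
by taking total complexes. Homotopies between them are always morphisms of
functors, and $\simeq$ means homotopy equivalence.

\section{Nil affine Hecke algebras}
\label{secnil}
\subsection{Definitions}
\subsubsection{}
Let $P_n=k[x_1,\ldots,x_n]$, and let $\Gn_n$ be the ideal of $P_n^{\GS_n}$ generated
by the elementary symmetric polynomials. The nil affine Hecke algebra $N_n$ is the
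algebra of operators on $P_n$ generated by the $x_i$ and the
$\partial_i=(x_{i+1}-x_i)^{-1}(1-s_i)$, where $s_i=(i,i+1)$. We use the following
classical facts (cf.\ \cite[\S3.1]{Rou} or \cite[\S3.1]{Ve}).
\begin{itemize}
\item The $\partial_i$ have square zero and satisfy the braid relations. The
resulting elements $\partial_w$, $w\in\GS_n$, form a basis of $N_n$ as a left and as
a right $P_n$-module.
\item The monomials $x^\alpha$ with $0\le\alpha_i<i$ form a basis of $P_n$ over
$P_n^{\GS_n}$, and $N_n=\End_{P_n^{\GS_n}}(P_n)$ is a matrix algebra of size $n!$
over $P_n^{\GS_n}$.
\item If $w_0$ is the longest element, then
$\partial_{w_0}(x_2x_3^2\cdots x_n^{n-1})=1$.
\item There is an anti-automorphism $y\mapsto y^*$ fixing the $x_i$ and $\partial_i$,
and an automorphism $x_i\mapsto x_{n+1-i}$, $\partial_i\mapsto-\partial_{n-i}$.
\end{itemize}
The Leibniz rule gives
\begin{equation}
\label{leibniz}
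\partial_1x_2^t-x_1^t\partial_1=\sum_{i=0}^{t-1}x_2^ix_1^{t-1-i}.
\end{equation}

\subsubsection{}
An {\em $N_n$-object} is an object $M$ of an abelian category with an algebra
morphism $N_n\to\End(M)$.

\begin{lemma}
\label{annihilator}
Let $M$ be a non-zero $N_n$-object on which the $x_i$ are nilpotent. Then the
annihilator of $M$ is contained in $\Gn_nN_n$. In particular, the $(n!)^2$ elements
$x^\alpha\partial_w$ with $0\le\alpha_i<i$ are linearly independent on $M$, and
$x_i^{n-1}\ne0$ on $M$ for every $i$.
\end{lemma}

\begin{proof}
As $N_n$ is a matrix algebra, the annihilator is $JN_n$ for a proper ideal $J$ of
$P_n^{\GS_n}$. Since $J$ contains a power of $\Gn_n$, we have $J\subseteq\Gn_n$. The
$x^\alpha\partial_w$ form a basis of $N_n/\Gn_nN_n$. One of them is $x_n^{n-1}$, and
the case of $x_i^{n-1}$ follows by symmetry.
\end{proof}

\subsubsection{}
\label{invariants}
The {\em invariants} of an $N_n$-object $M$ are $\bigcap_i\ker\partial_i$, and its
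{\em coinvariants} are $M/\sum_i\im\partial_i$.

Let $\pi=\partial_{w_0}x_2x_3^2\cdots x_n^{n-1}\in N_n$. It fixes $1\in P_n$, whose
annihilator is $\sum_iN_n\partial_i$, so $1-\pi\in\sum_iN_n\partial_i$. Also
$\partial_i\partial_{w_0}=0$ for all $i$. Hence $\pi$ is an idempotent, and the
invariants of $M$ are $\im\pi=\im\partial_{w_0}$. Dually, the coinvariants are
$M/\ker\pi^*\cong\im\pi^*$. Since $\pi$ projects $P_n$ onto $P_n^{\GS_n}$, it has
rank one, and $M$ is a direct sum of $n!$ copies of its invariants.

\subsection{The Koszul complex}
Let $M$ be an $N_n$-object and $a+d=n$. Define $M^a_d$ by taking invariants for
$\partial_1,\ldots,\partial_{a-1}$ and then coinvariants for
$\partial_{a+1},\ldots,\partial_{n-1}$. The identity of $M$ induces maps
$$\Kos(M):\quad 0\to M^n_0\to M^{n-1}_1\to\cdots\to M^0_n\to0.$$

\begin{lemma}
\label{koszul}
If $n\ge1$, then $\Kos(M)$ is a contractible complex.
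\end{lemma}

\begin{proof}
Consider first $M=P_n=W^{\otimes n}$, where $W=k[x]$. Here
$\ker\partial_i=\im\partial_i=P_n^{s_i}$. So $M^a_d=\Gamma^aW\otimes\Lambda^dW$,
where $\Gamma^aW$ is the space of symmetric tensors, and $\Kos(P_n)$ is the part
of degree $n$ of the Koszul complex $\Gamma W\otimes\Lambda W$. It is exact: a basis
of $W$ splits it into non-empty tensor products of copies of $k\iso k$.

As a left module, $N_n$ is a sum of copies of $P_n$, so $\Kos(N_n)$ is an exact
complex. By \S\ref{invariants}, its terms are cut out by idempotents of $N_n$. It
is thus a bounded exact complex of projective right $N_n$-modules, hence it is
contractible. So is $\Kos(M)=\Kos(N_n)\otimes_{N_n}M$.
\end{proof}

\subsection{Link with affine Hecke algebras}
Fix $q\in k^\times$ and $\zeta\in k$, with $\zeta\ne0$ if $q\ne1$. Let $H_n$ be the
affine Hecke algebra if $q\ne1$, and the degenerate one if $q=1$. It is generated
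by commuting elements $X_1,\ldots,X_n$, invertible if $q\ne1$, and by elements
$T_1,\ldots,T_{n-1}$ satisfying the braid relations. The other relations are
$(T_i+1)(T_i-q)=0$, $T_iX_j=X_jT_i$ for $j\ne i,i+1$, and
$$T_iX_iT_i=qX_{i+1}\ \ (q\ne1),\qquad T_iX_iT_i=X_{i+1}-T_i\ \ (q=1).$$
The elements $c_n^1=\sum_wT_w$ and $c_n^\sgn=\sum_w(-q)^{-l(w)}T_w$ satisfy
$c_n^1(T_i-q)=0$ and $(T_i+1)c_n^\sgn=0$.

Put $x_i=X_i-\zeta$. Let $g_{ij}=qX_j-X_i$ if $q\ne1$, and $g_{ij}=X_j-X_i+1$ if
$q=1$. Let $\Delta=\prod_{i\ne j}g_{ij}$, multiplied by $X_1\cdots X_n$ if $q\ne1$.
This is a symmetric polynomial that does not vanish at $x_1=\cdots=x_n=0$. Put
$R=P_n[\Delta^{-1}]$.

By \cite[\S\S3--4]{Lu}, $\Delta$ is central in $H_n$, the $T_w$ form a basis of
$H_n[\Delta^{-1}]$ over $R$, and the module induced from the character
$T_i\mapsto-1$ is $R$, with
\begin{equation}
\label{polrep}
T_i+1=g_{i,i+1}\partial_i,\qquad\text{or equivalently}\qquad
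T_i-q=\partial_ig_{i+1,i}.
\end{equation}

\begin{lemma}
\label{localize}
This action identifies $H_n[\Delta^{-1}]$ with $N_n[\Delta^{-1}]$. We have
$c_n^\sgn=\partial_{w_0}v$ and $c_n^1=v'\partial_{w_0}$ with $v,v'\in R^\times$.
\end{lemma}

\begin{proof}
By (\ref{polrep}), $T_w$ acts as $\partial_w$ times a unit of $R$, plus an
$R$-combination of $\partial_{w'}$ with $l(w')<l(w)$. This proves the first claim.
By (\ref{polrep}) again, $\partial_ic_n^\sgn=0$ and $c_n^1\partial_i=0$ for all $i$.
Expanding in the basis $(\partial_w)$ gives $c_n^\sgn\in\partial_{w_0}R$ and
$c_n^1\in R\partial_{w_0}$. Only $T_{w_0}$ contributes to the coefficient of
$\partial_{w_0}$, which is therefore a unit.
\end{proof}

\section{Reminders}
\label{secrem}
\subsection{Filtered complexes}
Let $(C,\delta)$ be a complex of functors. Suppose that $C=\bigoplus_{j\in\BZ}C_j$ as
a graded functor and that each $C_{\ge j}=\bigoplus_{i\ge j}C_i$ is a subcomplex.
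Put $\gr_j=C_{\ge j}/C_{\ge j+1}$.

\begin{lemma}
\label{filtered}
If $\gr_j$ is contractible for all $j\ne j_0$, then $C\simeq\gr_{j_0}$.
\end{lemma}

\begin{proof}
Suppose first that every $\gr_j$ is contractible, and let $\chi$ be the sum of
contracting homotopies. The null-homotopic map $\delta\chi+\chi\delta$ is
unitriangular, hence invertible, so $C$ is contractible. In general, this shows
that $C_{\ge j_0+1}$ and $C/C_{\ge j_0}$ are contractible. The termwise split maps
$C\leftarrow C_{\ge j_0}\to\gr_{j_0}$ are then homotopy equivalences.
\end{proof}

\subsection{Representations of $\Gsl_2$}
\label{sl2}
Let $V=\bigoplus_\mu V_\mu$ be a locally finite $\Gsl_2(\BQ)$-module, with $e$ raising
and $f$ lowering weights by $2$. The reflection $s=\exp(-f)\exp(e)\exp(-f)$ maps
$V_\mu$ to $V_{-\mu}$.

Given $0\ne v\in V_\mu$, let $h_+(v)$ and $h_-(v)$ be the largest exponents for which
$e^iv\ne0$ and $f^iv\ne0$ respectively. Let $|v|$ be the largest highest weight of
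an isotypic component in which $v$ has a non-zero projection. Then
$h_\pm(v)=(|v|\mp\mu)/2$, and applying $e$ or $f$ cannot increase $|v|$.

Write $e^{(a)}=e^a/a!$ and $f^{(b)}=f^b/b!$. We have the classical formula
\cite[\S26.2]{Hu}
\begin{equation}
\label{kostant}
e^{(a)}f^{(b)}=\sum_{j\ge0}\binom{\mu+a-b}{j}f^{(b-j)}e^{(a-j)}\quad\text{on }V_\mu,
\end{equation}
where terms with a negative exponent are zero. In particular, if $v\in V_n$ and
$ev=0$, then $e^cf^cv=(c!)^2\binom ncv$.

\section{$\Gsl_2$-categorifications}
\label{seccat}
\subsection{Definitions}
\subsubsection{}
Let $\CA$ be an abelian category whose objects have finite length and whose simple
objects have endomorphism ring $k$. Following \cite{CR}, an
{\em $\Gsl_2$-categorification} on $\CA$ consists of an adjoint pair $(E,F)$ of exact
endofunctors, with unit $\eta:\Id\to FE$ and counit $\eps:EF\to\Id$, of scalars
$q,\zeta$ as above, and of $X\in\End(E)$ and $T\in\End(E^2)$, such that
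\begin{itemize}
\item $F$ is also isomorphic to a left adjoint of $E$;
\item $e=[E]$ and $f=[F]$ make $V=\BQ\otimes K_0(\CA)$ a locally finite
$\Gsl_2$-module in which the classes of simple objects are weight vectors;
\item $X_i=E^{n-i}XE^{i-1}$ and $T_i=E^{n-i-1}TE^{i-1}$ define an action of $H_n$ on
$E^n$, for every $n$;
\item $X-\zeta$ is nilpotent on $EM$, for every $M\in\CA$.
\end{itemize}

\subsubsection{}
\label{divided}
By the last condition, $\Delta$ acts invertibly on $E^n$. So, by Lemma
\ref{localize}, the endomorphisms
$$x=X-\zeta\in\End(E),\qquad \partial=g_{12}^{-1}(T+1)\in\End(E^2)$$
define an action of $N_n$ on $E^n$.

Let $\eps^{[n]}:E^nF^n\to\Id$ be the iterated counit. An endomorphism $y$ of $E^n$ has
a mate $y^\vee\in\End(F^n)$, and $y\mapsto y^\vee$ reverses products. We let $y\in N_n$
act on $F^n$ by $(y^*)^\vee$. Thus
\begin{equation}
\label{mate}
\eps^{[n]}\circ(yF^n)=\eps^{[n]}\circ(E^ny^*).
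\end{equation}
The factors of $E^n$ are numbered from the right and those of $F^n$ from the left.
The $x_i$ are nilpotent on $E^nM$ and on $F^nM$ for every $M$.

We write $E^{(n)}$, $F^{(n)}$ for the invariants and $E_{(n)}$, $F_{(n)}$ for the
coinvariants of $E^n$, $F^n$; they are zero for $n<0$. These functors are exact by
\S\ref{invariants}, and $[E^{(n)}]=e^{(n)}$, $[F^{(n)}]=f^{(n)}$. By Lemma
\ref{localize}, $E^{(n)}$ is the image of $c_n^\sgn$ and $F^{(n)}$ is the image of
$(c_n^1)^\vee$. They are the functors called $E^{(\sgn,n)}$ and $F^{(1,n)}$ in
\cite{CR}.

\subsubsection{}
\label{duality}
From now on we use only $x$ and $\partial$, and forget $X$ and $T$. The hypotheses are
then self-dual. They hold for $\CA^\opp$ with the adjoint pair $(F,E)$, the counit
$\eta$ and the endomorphisms $x^\vee$ and $-\partial^\vee$; the sign comes from the
automorphism of $N_n$ that reverses the numbering. This duality exchanges $E$ and
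$F$, exchanges invariants and coinvariants, and changes the signs of the weights.

\subsection{Simple objects}
Let $\CA_\mu$ be the Serre subcategory of objects with class in $V_\mu$. For
$0\ne M\in\CA_\mu$, we write $h_\pm(M)$ and $|M|$ for the numbers attached to $[M]$ in
\S\ref{sl2}. By exactness of $E$ and $F$, they do not increase on passing to a
subquotient.

\begin{lemma}
\label{weights}
We have $\CA=\bigoplus_\mu\CA_\mu$.
\end{lemma}

\begin{proof}
It suffices to split any extension $0\to S\to M\to S'\to0$ of simple objects of
different weights. Since the weight is $h_--h_+$, some power $G$ of $E$ or $F$ kills
exactly one of $S$ and $S'$. Let $G'$ be its two-sided adjoint. If $GS'=0$, the unit
$M\to G'GM\cong G'GS$ is non-zero on $S$, and its target has the weight of $S$. Its
image is thus isomorphic to $S$, which splits the extension. If $GS=0$, use the
counit $G'GM\to M$ in the same way.
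\end{proof}

\begin{lemma}
\label{sub}
Let $S$ be simple, $p=h_+(S)$ and $r=h_-(S)$. No non-zero subobject of $FS$ is killed
by $F^{r-1}$, and no non-zero subobject of $EFS$ is killed by $E^p$.
\end{lemma}

\begin{proof}
Let $M$ be such a subobject. Adjunction gives a surjection $EM\to S$ or $EFM\to S$,
so $|M|\ge|S|$. Now use $h_\pm(M)=(|M|\mp\mu)/2$, where $\mu$ is the weight of $M$.
\end{proof}

\begin{lemma}
\label{highest}
Let $U\in\CA_n$ be simple with $EU=0$.
\begin{itemize}
\item[(a)] For $0\le c\le n$, the maps $\eps^{[c]}\circ(yF^c):E^cF^cU\to U$, where
$y\in N_c$, have no common kernel.
\item[(b)] $\Gn_n$ acts by zero on $F^nU$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma \ref{annihilator} to $F^nU=F^{n-c}F^cU\ne0$. Among the independent
elements $x^\alpha\partial_w$, there are $m=(c!)^2\binom nc$ that involve only the last
$c$ factors. So $N_c$ provides $m$ linearly independent endomorphisms of $F^cU$. By
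adjunction and (\ref{mate}), we get $m$ linearly independent maps $E^cF^cU\to U$ of
the stated form. As $U$ is simple with $\End(U)=k$, they define a surjection
$E^cF^cU\to U^{\oplus m}$. Both sides have the same class, so it is an isomorphism.
This proves (a).

For $c=n$, we obtain $\dim\End(F^nU)=(n!)^2=\dim N_n/\Gn_nN_n$. The annihilator of
$F^nU$ is contained in $\Gn_nN_n$, so it is equal to it.
\end{proof}

\begin{lemma}
\label{orders}
Let $S$ be simple, $p=h_+(S)$, $r=h_-(S)$ and $n=p+r$.
\begin{itemize}
\item[(a)] There is a simple $U\in\CA_n$ with $EU=0$ and an embedding
$S\subseteq F^pU$ such that $\Gn_p$ vanishes on $S$.
\item[(b)] We have $x^r=0$ on $FS$.
\item[(c)] If $p\ge1$, then $x^{p-1}\ne0$ on $ES$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ be a simple quotient of $E^pS$. The space $\Hom(S,F^pU)\cong\Hom(E^pS,U)$ is
non-zero and $\Gn_p$ acts nilpotently on it, so $\Gn_p$ kills a non-zero element. This
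proves (a).

For (b), we may assume $r\ge1$. Let $z$ be an indeterminate. On $F^nU$ we have
$\prod_{i\le n}(z-x_i)=z^n$ by Lemma \ref{highest}(b). On its subobject $F^rS$ we have
$\prod_{i>r}(z-x_i)=z^p$ by (a). So $\prod_{i\le r}(z-x_i)=z^r$ on $F^rS$, and setting
$z=x_r$ gives $x_r^r=0$ there. This says that $F^{r-1}$ kills the image of
$x^r:FS\to FS$. That image is zero by Lemma \ref{sub}.

Finally, $x_1^{p-1}\ne0$ on $E^pS$ by Lemma \ref{annihilator}, which gives (c).
\end{proof}

\subsection{Moving $E$ past $F$}
\subsubsection{}
For $t\ge0$, put
\begin{gather*}
\psi_t=\eps\circ(x^tF)=\eps\circ(Ex^t):EF\to\Id,\\
\sigma=(FE\eps)\circ(F\partial F)\circ(\eta EF):EF\to FE.
\end{gather*}
We have
\begin{equation}
\label{fork}
(\eps E)\circ(E\sigma)=(E\eps)\circ(\partial F),\qquad
(F\eps)\circ(\sigma F)=(\eps F)\circ(E\partial).
\end{equation}
The first identity says that $\sigma$ corresponds under adjunction to
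$(E\eps)\circ(\partial F)$, which is its definition. By the first identity and
(\ref{mate}), both sides of the second correspond under adjunction to
$\eps^{[2]}\circ(\partial F^2)$.

\begin{prop}
\label{kernel11}
Let $\mu\in\BZ$. On $\CA_\mu$, the maps $\sigma$ and $\psi_t$ for $0\le t<\mu$ have no
common kernel.
\end{prop}

\begin{proof}
The functors involved are exact, so it is enough to evaluate on a simple object
$S\in\CA_\mu$. Keep the notation of Lemma \ref{orders}, so that $\mu=r-p$. We may
assume $r\ge1$. Let $Y\subseteq EFS$ be the kernel of $\sigma$. By (\ref{fork}),
$(E\eps)\circ(\partial F)$ vanishes on $EY$.

\smallskip
$\bullet\ $We show first that $\psi_t$ vanishes on $Y$ for $t\ge\max(\mu,0)$. By Lemma
\ref{orders}(b), $\psi_t=0$ on $EFS$ for $t\ge r$. This settles the case $p=0$.
Otherwise, let $j$ be minimal with $x^j=0$ on $ES$. Then $j\ge p$ by Lemma
\ref{orders}(c), so $t+j\ge r$.

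Apply (\ref{leibniz}), with exponent $t+j$, to $E^2FS$, and compose with $E\eps$. The
term $\partial_1x_2^{t+j}$ gives zero on $EY$, because $x_2$ preserves $EY$. The term
$x_1^{t+j}\partial_1$ gives zero, because $\psi_{t+j}=0$. Hence
$\sum_{i<j}x^i\circ E\psi_{t+j-1-i}$ vanishes on $EY$. By adjunction,
$$\sum_{i=0}^{j-1}\eta_i\circ\psi_{t+j-1-i}=0\ \text{ on }Y,\qquad
\text{where }\eta_i=(Fx^i)\circ\eta:S\to FES.$$
The maps $\eta_0,\ldots,\eta_{j-1}$ are linearly independent, since
$1,x,\ldots,x^{j-1}$ are so on $ES$. They thus define an injection
$S^{\oplus j}\to FES$. So each $\psi_{t+j-1-i}$ vanishes on $Y$, and $i=j-1$ gives the
claim.

\smallskip
$\bullet\ $Let $Z\subseteq EF$ be the common kernel of $\sigma$ and of all the $\psi_t$,
$t\ge0$. It remains to show that $Z(S)=0$. By Lemma \ref{sub}, it suffices to show
that $E^pZ(S)=0$. Put $c=p+1\le n$ and $M=F^pU$. Then
$$E^pZ(S)\subseteq E^pZ(M)\subseteq E^cF^cU.$$
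Every element of $\GS_c$ has a reduced expression containing $s_1$ at most once.
Together with (\ref{leibniz}), this shows that $N_c$ is spanned by elements
$y'y_0y''$, where $y_0$ is $\partial_1$ or a power $x_1^t$, and $y',y''$ lie in the
subalgebra generated by the $x_i$ and $\partial_i$ with $i\ge2$. By (\ref{mate}),
$$\eps^{[c]}\circ(y'y_0y''F^c)=\eps^{[c]}\circ(y_0F^c)\circ(y''F^c)\circ(E^cy'^*).$$
The last two maps come from endomorphisms of $E^p$ and of $M$, so they preserve
$E^pZ(M)$. The map $\eps^{[c]}\circ(y_0F^c)$ factors through
$E^{p-1}((E\eps)\circ(\partial F))$ or through $E^p\psi_t$, so it vanishes on $E^pZ(M)$.
Lemma \ref{highest}(a) now gives $E^pZ(M)=0$.
\end{proof}

\subsubsection{}
Define $\sigma_{a,b}:E^aF^b\to F^bE^a$ to be the identity if $ab=0$, and otherwise by
$$\sigma_{1,b}=(F\sigma_{1,b-1})\circ(\sigma F^{b-1}),\qquad
\sigma_{a,b}=(\sigma_{a-1,b}E)\circ(E^{a-1}\sigma_{1,b}).$$
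Repeated use of (\ref{fork}) shows that $\sigma_{a,b}$ corresponds under adjunction to
$(E^a\eps^{[b]})\circ(\partial_wF^b)$, where $w\in\GS_{a+b}$ sends $1,\ldots,a+b$ to
$b+1,\ldots,b+a,1,\ldots,b$. The braid relations give
$\partial_w\partial_i=\partial_{w(i)}\partial_w$ for $i\ne a$. So $\sigma_{a,b}$ commutes
with the $\partial_i$ acting on $E^a$ and with those acting on $F^b$. It therefore maps
$E^{(a)}F^{(b)}$ to $F^{(b)}E^{(a)}$.

Applying $\psi_t$ to the two middle factors gives a map
$$\psi_t:E^{(a)}F^{(b)}\to E^{(a-1)}F^{(b-1)},$$
understood to be zero if $ab=0$. For $\ell\ge0$, let $Z^\ell_{a,b}\subseteq E^{(a)}F^{(b)}$
be the common kernel of the $\psi_t$ with $t<\ell$.

\begin{prop}
\label{kernelab}
On $\CA_\mu$, the map $\sigma_{a,b}$ is injective on $Z^\ell_{a,b}$ whenever
$\ell\ge\mu+a-b$.
\end{prop}

\begin{proof}
By (\ref{fork}), we have $(F\psi_t)\circ(\sigma F)=(\eps F)\circ(E\,\partial_1x_2^t)$ and
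$(\psi_tE)\circ(E\sigma)=(E\eps)\circ(\partial_1x_2^t\,F)$. Since $\partial_1$ kills
invariants, (\ref{leibniz}) gives
\begin{align}
(F\psi_t)\circ(\sigma F)&=\textstyle\sum_{i<t}x^i\circ(\psi_{t-1-i}F)
&&\text{on }EF^{(2)},\label{slideF}\\
(\psi_tE)\circ(E\sigma)&=\textstyle\sum_{i<t}x^i\circ(E\psi_{t-1-i})
&&\text{on }E^{(2)}F.\label{slideE}
\end{align}
In both sums, the index of $\psi$ is less than $t$.

We argue by induction on $a+b$, for all $\mu$ and $\ell$. The case $ab=0$ is trivial,
and $a=b=1$ is Proposition \ref{kernel11}.

Let $a=1$ and $b\ge2$. The map $\sigma F^{b-1}$ is $\sigma$ evaluated in weight
$\mu-2b+2\le\ell$, so it is injective on $Z^\ell_{1,b}$. By (\ref{slideF}), it sends
$Z^\ell_{1,b}$ into $FZ^{\ell+1}_{1,b-1}$. There, $F\sigma_{1,b-1}$ is injective by
induction.

Let $a\ge2$ and $b\ge1$. By the case $a=1$, the map $E^{a-1}\sigma_{1,b}$ is injective on
$Z^\ell_{a,b}\subseteq E^{a-1}Z^\ell_{1,b}$. It takes this subfunctor into
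$E^{(a-1)}F^{(b)}E$. On $E^2F^b$ we have
$$(\psi_tF^{b-1}E)\circ(E\sigma_{1,b})=
\sigma_{1,b-1}\circ\bigl(((\psi_tE)\circ(E\sigma))F^{b-1}\bigr),$$
so by (\ref{slideE}) the image lies in $Z^{\ell+1}_{a-1,b}E$. There, $\sigma_{a-1,b}E$ is
injective by induction, since $\ell+1\ge(\mu+2)+(a-1)-b$.
\end{proof}

\section{Categorification of the reflection}
\label{secrefl}
\subsection{Shifted Rickard complexes}
\label{shifted}
\subsubsection{}
The functor $E^{(2)}F^{(2)}$ is the image of $(\partial F^2)\circ(E^2\partial)$. If
$y\in P_2$ is symmetric, then $\partial y\partial=0$, so $\eps^{[2]}\circ(yF^2)$ vanishes
on $E^{(2)}F^{(2)}$ by (\ref{mate}). Taking $y=x_1^tx_2^t$ and
$y=x_1^tx_2^u+x_1^ux_2^t$, we obtain
\begin{equation}
\label{exterior}
\psi_t\psi_t=0\quad\text{and}\quad\psi_t\psi_u+\psi_u\psi_t=0
\qquad\text{on }E^{(a)}F^{(b)}.
\end{equation}

For $m\in\BZ$, we thus have a complex
$$K_m=\bigoplus_{a-b=m}E^{(a)}F^{(b)},$$
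with $E^{(a)}F^{(b)}$ in degree $-b$ and with differential $\psi_0$, the map induced by
$\eps$. The same construction in $\CA^\opp$ (\S\ref{duality}) gives a complex
$$L_m=\bigoplus_{c-d=m}F_{(c)}E_{(d)},$$
with $F_{(c)}E_{(d)}$ in degree $d$ and with differential induced by $F^c\eta E^d$.

By \S\ref{divided}, Rickard's complex $\Theta$, as defined in \cite[\S6.1]{CR}, is the
complex that equals $K_\lambda$ on $\CA_{-\lambda}$ for every $\lambda\in\BZ$. We define
$\Theta'$ to be the complex that equals $L_\lambda$ on $\CA_\lambda$. Duality exchanges
$\Theta$ and $\Theta'$.

\subsubsection{}
The next result lifts the triangularity of $\kappa$ and $\kappa^{-1}$.

\begin{prop}
\label{vanishing}
The complex $K_m$ is contractible on $\CA_\mu$ if $m>-\mu$. The complex $L_m$ is
contractible on $\CA_\nu$ if $m>\nu$.
\end{prop}

\begin{proof}
By duality, it is enough to treat $K_m$. Let $\ell=\mu+m\ge1$. For a subset
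$I=\{t_1<\cdots<t_j\}$ of $\{0,\ldots,\ell-1\}$, put $\psi_I=\psi_{t_j}\cdots\psi_{t_1}$.
For $a-b=m$, consider the map
$$\Phi_{a,b}=(\sigma_{a-|I|,b-|I|}\circ\psi_I)_I:\ E^{(a)}F^{(b)}\to
\bigoplus_{I\subseteq\{0,\ldots,\ell-1\}}F^{(b-|I|)}E^{(a-|I|)}.$$

We show by induction on $b$ that it is injective. By (\ref{exterior}), each $\psi_t$ with
$t<\ell$ sends $\ker\Phi_{a,b}$ into $\ker\Phi_{a-1,b-1}=0$. So $\ker\Phi_{a,b}$ lies in
$Z^\ell_{a,b}$. It is also killed by $\sigma_{a,b}$, the component $I=\emptyset$, hence it
is zero by Proposition \ref{kernelab}. By (\ref{kostant}), the source and the target
have the same length on every object of $\CA_\mu$. So $\Phi_{a,b}$ is an isomorphism.

Now $\psi_I\psi_0$ is $\psi_{I\cup\{0\}}$ if $0\notin I$, and is zero if $0\in I$. Transport
the differential of $K_m$ through the isomorphisms $\Phi_{a,b}$. For each $I$ not
containing $0$, it maps the summand indexed by $I\cup\{0\}$ identically onto the
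summand indexed by $I$ in the next degree, and it has no other components. So $K_m$
is the cone of an identity map.
\end{proof}

\subsection{The inverse of Rickard's complex}
\label{inverse}

\begin{thm}
\label{main}
There are homotopy equivalences of complexes of functors
$\Theta'\Theta\simeq\Id\simeq\Theta\Theta'$. Consequently, $\Theta$ induces
self-equivalences of $K^b(\CA)$ and of $D^b(\CA)$, which restrict to equivalences
$$K^b(\CA_{-\lambda})\iso K^b(\CA_\lambda)\quad\text{and}\quad
D^b(\CA_{-\lambda})\iso D^b(\CA_\lambda)$$
for every $\lambda\in\BZ$. The induced map $[\Theta]$ on $V$ is $s$.
\end{thm}

\begin{proof}
Fix $\mu$ and consider, on $\CA_\mu$, the functor
$$C=\bigoplus_{a-b=c-d}F_{(c)}E_{(d)}E^{(a)}F^{(b)}.$$
Write $m=a-b=c-d$. The summands are subquotients of $F^cE^{d+a}F^b$, and they are
connected by three maps:
\begin{itemize}
\item the differential $\delta_1$ of $K_m$, induced by $\eps$, which lowers $a$ and $b$
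by one;
\item the differential $\delta_2$ of $L_m$, induced by $\eta$, which raises $c$ and $d$
by one;
\item the differential $\delta_3$ of $\Kos(E^{d+a})$, induced by the identity, which
sends $E_{(d)}E^{(a)}$ to $E_{(d+1)}E^{(a-1)}$.
\end{itemize}
Each has square zero. They commute with one another, since $\eps$ and $\eta$ are applied
at opposite ends of $E^{d+a}$ and $\delta_3$ is induced by the identity. (When $a\le1$,
both composites of $\delta_1$ and $\delta_3$ have target zero.) We thus have a triple
complex in the coordinates $(-b,c,-m)$. We regard $C$ as its total complex, with the
usual signs, and apply Lemma \ref{filtered} twice.

\smallskip
$\bullet\ $Filter by $c-b$, which is raised by $\delta_1$ and $\delta_2$ and preserved by
$\delta_3$. Up to shifts, the graded pieces are direct sums of the complexes
$$F_{(c)}\Kos(E^{b+c})F^{(b)}.$$
By Lemma \ref{koszul}, these are contractible unless $b=c=0$. That summand is $\Id$, in
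degree $0$. Hence $C\simeq\Id$.

\smallskip
$\bullet\ $Filter by $-m$, which is raised by $\delta_3$ and preserved by $\delta_1$ and
$\delta_2$. The graded pieces are the complexes $L_mK_m$, where $K_m$ acts on $\CA_\mu$
and $L_m$ on $\CA_{\mu+2m}$. By Proposition \ref{vanishing}, $K_m$ is contractible if
$m>-\mu$, and $L_m$ is contractible if $m>\mu+2m$, that is, if $m<-\mu$. Hence
$C\simeq L_{-\mu}K_{-\mu}=\Theta'\Theta$.

\smallskip
So $\Theta'\Theta\simeq\Id$ on every $\CA_\mu$, and therefore on $\CA$ by Lemma
\ref{weights}. The same statement for $\CA^\opp$ reads $\Theta\Theta'\simeq\Id$. The
complexes $\Theta$ and $\Theta'$ have exact terms, are bounded on each object, and send
weight $\mu$ to weight $-\mu$. They thus induce the required inverse equivalences of
bounded homotopy categories and of bounded derived categories.

Finally, let $v\in V_\mu$. Then $[\Theta]v=\sum_{a-b=-\mu}(-1)^be^{(a)}f^{(b)}v$ is the
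component of weight $-\mu$ of $\exp(e)\exp(-f)v=\exp(f)sv$. Since $sv$ has weight $-\mu$,
that component is $sv$.
\end{proof}

\end{document}
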